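\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Int{\mathbb{Z}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\symp{\mathrm{sp}}
\newcommand\orth{\mathrm{o}}
\newcommand\Par{\mathcal{P}}
\newcommand\Even{\mathcal{E}}
\newcommand\Odd{\mathcal{O}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\vz{\boldsymbol{z}}
\newcommand\ep{\varepsilon}
\allowdisplaybreaks

\title{Symmetrized Schur Functions \\ and \\
Okada's Identities for Intermediate Symplectic Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Okada's four summation formulas for intermediate
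symplectic characters, the first of which implies the Hopkins--Lai formula for plane partitions
of shifted double staircase shape.
An intermediate symplectic character is the image of a Schur function under a Weyl symmetrization
operator. This operator reduces the four formulas to identities for Schur functions,
which we obtain from Littlewood's identities by a degree count. No Pfaffians are needed.
\par
Mathematics Subject Classification (MSC2010): 05E05 (primary), 05A15, 05E10 (secondary)
\end{abstract}

\section{Introduction}

This paper has its origin in a product formula of Hopkins and Lai \cite{HL}
and in the character identities from which Okada \cite{Okada2021} derived it.
Our aim is to prove these identities using only basic facts about Schur functions.

Write $\delta_r=(r,r-1,\dots,1)$, and let $\mathcal{A}^m(\mu)$ be the set of fillings of the
shifted diagram of a strict partition $\mu$ by $0,1,\dots,m$ with weakly decreasing rows
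and columns.

\begin{theorem}
\label{thm:HL}
(Hopkins--Lai \cite[Theorem~1.1]{HL})
If $0\le k\le n$, then
\[
\#\mathcal{A}^m(\delta_n+\delta_k)
=\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}\prod_{1\le i\le j\le k}\frac{m+i+j}{i+j}.
\]
\end{theorem}

The original proof uses lozenge tilings.
Okada obtained this formula, together with two $q$-analogues, by specializing the following identity
for Proctor's intermediate symplectic characters $\symp^{(k,n-k)}_\lambda$
(see Definition~\ref{def:int}).

\begin{theorem}
\label{thm:intro}
(Okada \cite{Okada2021}; Theorem~\ref{thm:main} (1) below with $a=0$)
If $0\le k\le n$ and $m>0$, then
\begin{equation}
\label{eq:intro}
\sum_{\lambda\subset(m^n)}\symp^{(k,n-k)}_\lambda
=\orth^B_{((m/2)^n)}(x_1,\dots,x_n)\cdot\symp_{((m/2)^k)}(x_1,\dots,x_k)\cdot
(x_{k+1}\cdots x_n)^{m/2}.
\end{equation}
\end{theorem}

Okada's main theorem \cite[Theorem~3.1]{Okada2021}, restated here as Theorem~\ref{thm:main},
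consists of four identities of this kind, each with an extra parameter $a$.

For $k=0$ they are bounded Littlewood identities. The first is Macdonald's formula
\cite[I.5 Example~16]{Macdonald}
\begin{equation}
\label{eq:Mac}
\sum_{\lambda\subset(m^n)}s_\lambda(x_1,\dots,x_n)
=\orth^B_{((m/2)^n)}(x_1,\dots,x_n)\cdot(x_1\cdots x_n)^{m/2},
\end{equation}
of which Bressoud \cite{Bressoud} gave an inductive proof.
The second is due to D\'esarm\'enien, Proctor and Stembridge,
and all four are in \cite[Theorem~2.3]{Okada1998};
see \cite{Krattenthaler,RW} for the history and for other proofs.
For $k=n$ the identities decompose products of characters of rectangular shape;
see \cite{Proctor1983,Okada1998,Krattenthaler}.

For general $k$, Okada passes from a lattice path determinant to a bialternant formula,
reduces to even $n$, and applies the minor summation formula of Ishikawa and Wakayama \cite{IW}.
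He then evaluates the resulting Pfaffian coefficient by coefficient.
He also remarks that, for $k<n$, the first identity can be reached by graphical condensation.
We know of no other proof of the full theorem.

Our proof rests on the observation that every $k$ follows from $k=0$.
There is an operator $\Phi_k$ which sends $s_\lambda(x_1,\dots,x_n)$ to $\symp^{(k,n-k)}_\lambda$
and $(x_1\cdots x_k)^r$ to $\symp_{(r^k)}(x_1,\dots,x_k)$.
It treats as a scalar any function that is invariant under each inversion $x_j\mapsto x_j^{-1}$,
$j\le k$, and $\orth^B_{((m/2)^n)}$ and $x_{k+1},\dots,x_n$ are such functions.
So applying $\Phi_k$ to \eqref{eq:Mac} gives \eqref{eq:intro}.
The other three identities arise in the same way.
We do not quote the case $k=0$, but prove its four identities together by one degree count.

The tools are classical.
On functions symmetric in $x_1,\dots,x_k$, the operator $\Phi_k$ is the symmetrization in
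Weyl's character formula of type $C_k$, that is, the Demazure operator of the longest element
\cite{Demazure}.
Pulling an invariant factor out of such an operator is the idea behind the Brauer--Klimyk rule
for tensor products \cite[\S24]{Humphreys}.
It is also well known that the bounded Littlewood identities tend to Littlewood's identities
as $m\to\infty$ (see \cite{Macdonald,RW}), and our degree count runs this limit backwards.
What we add is the way these tools are combined to give Okada's theorem.

In Section~2 we define $\Phi_k$ and compute its action on Schur functions.
Section~3 states the main theorem and reduces it to $k=0$, and Section~4 settles that case.

\section{Symmetrization formula}

In this section we express the intermediate symplectic characters as symmetrized Schur functions.

\subsection{Intermediate symplectic characters}

Fix integers $n\ge1$ and $0\le k\le n$, and put $\vx=(x_1,\dots,x_n)$ and
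$\vx_{[k]}=(x_1,\dots,x_k)$.
For a partition $\lambda$ we write $l(\lambda)$ for its length and $\lambda'$ for its conjugate.

\begin{definition}
\label{def:int}
(Proctor \cite{Proctor1988}; see \cite[Definition~2.1]{Okada2021})
Let $l(\lambda)\le n$. A \emph{$(k,n-k)$-symplectic tableau} of shape $\lambda$ is a semistandard
tableau in the alphabet
\[
1<\overline{1}<\dots<k<\overline{k}<k+1<\dots<n
\]
in which, for every $i$, all entries of row $i$ are at least $i$.
Each entry $j$ has weight $x_j$, each entry $\overline{j}$ has weight $x_j^{-1}$,
and the weight of a tableau is the product of the weights of its entries.
The \emph{intermediate symplectic character} $\symp^{(k,n-k)}_\lambda$ is the sum of the weights
of these tableaux.
\end{definition}

Let $\rho_k=(k-1,\dots,1,0)$. For $\alpha\in(\frac12\Int)^k$ and $r\in\frac12\Int$,
put $\alpha+r=(\alpha_1+r,\dots,\alpha_k+r)$ and
\[
A_\alpha=\det\big(x_j^{\alpha_i}\big)_{1\le i,j\le k},\qquad
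A^\pm_\alpha=\det\big(x_j^{\alpha_i}\pm x_j^{-\alpha_i}\big)_{1\le i,j\le k}.
\]
We also put
\[
\Delta_k=A_{\rho_k}=\prod_{1\le i<j\le k}(x_i-x_j),\quad
D_k=\prod_{1\le i<j\le k}(x_i+x_i^{-1}-x_j-x_j^{-1}),\quad
C_k=D_k\prod_{i=1}^k(x_i-x_i^{-1}).
\]
Empty products and determinants are $1$.
The symplectic and orthogonal characters are
\begin{equation}
\label{eq:weyl}
\symp_\mu(\vx_{[k]})=\frac{A^-_{\mu+\rho_k+1}}{C_k},\quad
\orth^B_\mu(\vx_{[k]})=\frac{A^-_{\mu+\rho_k+1/2}}{D_k\prod_{i=1}^k(x_i^{1/2}-x_i^{-1/2})},\quad
\orth^D_\mu(\vx_{[k]})=\frac{A^+_{\mu+\rho_k}}{D_k},
\end{equation}
where $\mu$ may have half-integer parts.
These are the definitions of \cite{Okada2021}, with the Weyl denominators written as products.
(The last formula is for $\mu_k>0$, the only case we need.)

About Schur functions we assume only the two Pieri rules, the description by tableaux,
the bialternant formula $s_\mu(\vx_{[k]})=A_{\mu+\rho_k}/\Delta_k$, and the branching rule
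\begin{equation}
\label{eq:branch}
s_\lambda(\vx_{[k]},\vz)=\sum_{l(\mu)\le k}s_\mu(\vx_{[k]})\,s_{\lambda/\mu}(\vz),
\end{equation}
valid for any list $\vz$ of further variables. See \cite[I.3 and I.5]{Macdonald}.

\subsection{Symmetrization operator}

Let $\sigma_j$ be the automorphism of the field $\Rat(x_1^{1/2},\dots,x_n^{1/2})$ that inverts
$x_j^{1/2}$ and fixes the other generators.
It fixes $D_n$ and $A^+_\alpha$, and negates $A^-_\alpha$, for $\alpha\in(\frac12\Int)^n$.
Hence, by \eqref{eq:weyl},
\begin{equation}
\label{eq:inv}
\symp_\mu(\vx),\ \orth^B_\mu(\vx)\text{ and }\orth^D_\mu(\vx)
\text{ are fixed by }\sigma_1,\dots,\sigma_n.
\end{equation}
Define a linear operator on this field by
\[
\Phi_k(f)=\frac{1}{C_k}\,(1-\sigma_1)\cdots(1-\sigma_k)\big(x_1\cdots x_k\,\Delta_k\,f\big).
\]

\begin{lemma}
\label{lem:Phi}
\begin{enumerate}
\item[(1)]
If $g$ is fixed by $\sigma_1,\dots,\sigma_k$, then $\Phi_k(gf)=g\,\Phi_k(f)$.
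\item[(2)]
If $l(\mu)\le k$, then $\Phi_k\big(s_\mu(\vx_{[k]})\big)=\symp_\mu(\vx_{[k]})$.
\item[(3)]
For $r\in\frac12\Int$ with $r\ge0$,
\[
\Phi_k\Big(\prod_{i=1}^kx_i^r\Big)=\symp_{(r^k)}(\vx_{[k]}),\qquad
\Phi_k\Big(\prod_{i=1}^kx_i^r(x_i-x_i^{-1})\Big)=\orth^D_{((r+1)^k)}(\vx_{[k]}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Since $x_j$ occurs only in column $j$ of $A_\alpha$, we have
\[
(1\pm\sigma_1)\cdots(1\pm\sigma_k)A_\alpha=A^\pm_\alpha.
\]
The lower sign, with $\alpha=\mu+\rho_k+1$ and $\alpha=\rho_k+r+1$, gives (2) and the first
formula of (3).
For the second formula, use
$(1-\sigma_j)\big((x_j-x_j^{-1})f\big)=(x_j-x_j^{-1})(1+\sigma_j)f$ and the upper sign.
The result is $\prod_{i=1}^k(x_i-x_i^{-1})\cdot A^+_{\rho_k+r+1}/C_k=A^+_{\rho_k+r+1}/D_k$.
\end{proof}

The next statement is classical. We include a proof, which is a determinant computation
in the spirit of \cite{Proctor1994}.

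\begin{prop}
\label{prop:King}
(King \cite{King})
If $l(\lambda)\le k$, then $\symp^{(k,0)}_\lambda=\symp_\lambda(\vx_{[k]})$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $t=x_k$.
A $(k,0)$-symplectic tableau of shape $\lambda$ consists of a $(k-1,0)$-symplectic tableau of some
shape $\mu$, with $l(\mu)\le k-1$, and an arbitrary semistandard filling of $\lambda/\mu$
by $k$ and $\overline{k}$.
By induction, \eqref{eq:branch} and Lemma~\ref{lem:Phi} (1), (2),
\[
\symp^{(k,0)}_\lambda
=\sum_{l(\mu)\le k-1}\symp_\mu(\vx_{[k-1]})\,s_{\lambda/\mu}(t,t^{-1})
=\Phi_{k-1}\big(s_\lambda(\vx_{[k-1]},t,t^{-1})\big).
\]
Write the last Schur function as a bialternant.
Its numerator has exponents $\alpha_1,\dots,\alpha_k,0$, where $\alpha=\lambda+\rho_k+1$.
Its denominator is
\[
\Delta_{k-1}\,(t-t^{-1})\prod_{j<k}(x_j-t)(x_j-t^{-1})
=x_1\cdots x_{k-1}\,\Delta_{k-1}\cdot\frac{C_k}{C_{k-1}},
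\]
and $C_k/C_{k-1}$ is fixed by $\sigma_1,\dots,\sigma_{k-1}$. Therefore
\[
\symp^{(k,0)}_\lambda=\frac1{C_k}\det
\begin{pmatrix}
\big(x_j^{\alpha_i}-x_j^{-\alpha_i}\big)_{i\le k,\,j<k}
&\big(t^{\alpha_i}\big)_{i\le k}&\big(t^{-\alpha_i}\big)_{i\le k}\\
0&1&1
\end{pmatrix}.
\]
Subtracting the last column from the one before it shows that the determinant is $A^-_\alpha$.
\end{proof}

\begin{theorem}
\label{thm:sym}
If $l(\lambda)\le n$, then $\symp^{(k,n-k)}_\lambda=\Phi_k\big(s_\lambda(\vx)\big)$.
\end{theorem}

\begin{proof}
In a $(k,n-k)$-symplectic tableau of shape $\lambda$, the entries up to $\overline{k}$ form a
$(k,0)$-symplectic tableau of some shape $\mu$ with $l(\mu)\le k$.
The other entries form a semistandard filling of $\lambda/\mu$ by $k+1,\dots,n$.
Any such filling can occur, because its entries exceed $k$ and strictness in columns forces those
in a row $i>k$ to be at least $i$.
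With Proposition~\ref{prop:King} this gives the expansion (noted in \cite[Section~2.1]{Okada2021})
\[
\symp^{(k,n-k)}_\lambda
=\sum_{l(\mu)\le k}\symp_\mu(\vx_{[k]})\,s_{\lambda/\mu}(x_{k+1},\dots,x_n).
\]
By \eqref{eq:branch} and Lemma~\ref{lem:Phi} (1), (2), the sum equals $\Phi_k(s_\lambda(\vx))$.
\end{proof}

\begin{remark}
Write $s_\lambda(\vx)=A_{\lambda+\rho_n}/\Delta_n$, and for each $j\le k$ move the factor
$\prod_{l>k}(x_j-x_l)^{-1}$ into column $j$.
Then Theorem~\ref{thm:sym} becomes Okada's bialternant formula \cite[Theorem~2.8]{Okada2021}.
The advantage of the operator form is Lemma~\ref{lem:Phi} (1).
\end{remark}

\section{Character identities}

In this section we state Okada's theorem and deduce it from its case $k=0$.

\subsection{Main theorem}

Let $\Par((m^n))$ be the set of partitions $\lambda$ with $l(\lambda)\le n$ and $\lambda_1\le m$.
We need three subsets of it:
$\Even((m^n))$, where $\lambda_1,\dots,\lambda_n$ are all even;
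$\Even'((m^n))$, where $\lambda'_1,\dots,\lambda'_m$ are all even;
and $\Odd'((m^n))$, where $\lambda'_1,\dots,\lambda'_m$ are all odd.

\begin{theorem}
\label{thm:main}
(Okada \cite[Theorem~3.1]{Okada2021})
Let $0\le k\le n$, let $m>0$ and $a\ge0$ be integers, and put $r=m/2+a$.
\begin{enumerate}
\item[(1)] For all $m$,
\[
\sum_{\lambda\in\Par((m^n))}\symp^{(k,n-k)}_{\lambda+(a^n)}
=\orth^B_{((m/2)^n)}(\vx)\cdot\symp_{(r^k)}(\vx_{[k]})\cdot\prod_{i=k+1}^nx_i^r.
\]
\item[(2)] For even $m$,
\[
\sum_{\lambda\in\Even((m^n))}\symp^{(k,n-k)}_{\lambda+(a^n)}
=\symp_{((m/2)^n)}(\vx)\cdot\symp_{(r^k)}(\vx_{[k]})\cdot\prod_{i=k+1}^nx_i^r.
\]
\item[(3)] For all $m$,
\[
\Bigg(\sum_{\lambda\in\Even'((m^n))}+\sum_{\lambda\in\Odd'((m^n))}\Bigg)
\symp^{(k,n-k)}_{\lambda+(a^n)}
=\orth^D_{((m/2)^n)}(\vx)\cdot\symp_{(r^k)}(\vx_{[k]})\cdot\prod_{i=k+1}^nx_i^r.
\]
\item[(4)] For all $m$,
\begin{multline*}
\Bigg(\sum_{\lambda\in\Even'((m^n))}-\sum_{\lambda\in\Odd'((m^n))}\Bigg)
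\symp^{(k,n-k)}_{\lambda+(a^n)}\\
=(-1)^n\,\symp_{((m/2-1)^n)}(\vx)\cdot\orth^D_{((r+1)^k)}(\vx_{[k]})\cdot
\prod_{i=k+1}^nx_i^r(x_i-x_i^{-1}).
\end{multline*}
\end{enumerate}
\end{theorem}

\subsection{Reduction to the case $k=0$}

Put $X=x_1\cdots x_n$. For $k=a=0$ the theorem reads as follows.

\begin{prop}
\label{prop:k0}
Let $m$ be a positive integer, assumed even in \eqref{eq:b2}. Then
\begin{align}
\sum_{\lambda\in\Par((m^n))}s_\lambda(\vx)&=\orth^B_{((m/2)^n)}(\vx)\,X^{m/2},
\label{eq:b1}\\
\sum_{\lambda\in\Even((m^n))}s_\lambda(\vx)&=\symp_{((m/2)^n)}(\vx)\,X^{m/2},
\label{eq:b2}\\
\Bigg(\sum_{\lambda\in\Even'((m^n))}+\sum_{\lambda\in\Odd'((m^n))}\Bigg)s_\lambda(\vx)
&=\orth^D_{((m/2)^n)}(\vx)\,X^{m/2},
\label{eq:b3}\\
\Bigg(\sum_{\lambda\in\Even'((m^n))}-\sum_{\lambda\in\Odd'((m^n))}\Bigg)s_\lambda(\vx)
&=(-1)^n\,\symp_{((m/2-1)^n)}(\vx)\,X^{m/2}\prod_{i=1}^n(x_i-x_i^{-1}).
\label{eq:b4}
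\end{align}
\end{prop}

This proposition is proved in Section~4. Granting it, we obtain the general case at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply \eqref{eq:b1}--\eqref{eq:b4} by $X^a$ and apply $\Phi_k$.
On the left, $X^as_\lambda=s_{\lambda+(a^n)}$ is sent to $\symp^{(k,n-k)}_{\lambda+(a^n)}$
by Theorem~\ref{thm:sym}.
On the right, by \eqref{eq:inv} and Lemma~\ref{lem:Phi} (1), the character and the factors in
$x_{k+1},\dots,x_n$ can be taken outside $\Phi_k$.
What remains is $\Phi_k\big(\prod_{i=1}^kx_i^r\big)$ in the first three cases and
$\Phi_k\big(\prod_{i=1}^kx_i^r(x_i-x_i^{-1})\big)$ in the fourth.
Lemma~\ref{lem:Phi} (3) evaluates both.
\end{proof}

\section{Bounded Littlewood identities}

In this section we prove Proposition~\ref{prop:k0}, working in the power series ring
$\Rat[[x_1,\dots,x_n]]$.

\subsection{Littlewood identities}

Let $c(\lambda)$ be the number of columns of odd length in $\lambda$, let $h_p=s_{(p)}$, and put
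$P=\prod_{1\le i<j\le n}(1-x_ix_j)$.
We recall Littlewood's identities (see \cite[I.5 Examples~4, 5 and 7]{Macdonald}),
together with their standard proof by horizontal and vertical strips.

\begin{lemma}
\label{lem:Littlewood}
For every $p\ge0$,
\[
\sum_{c(\lambda)=p}s_\lambda(\vx)=\frac{h_p(\vx)}{P},\qquad
\sum_\lambda s_\lambda(\vx)=\frac1{P\prod_i(1-x_i)},\qquad
\sum_{\text{all $\lambda_i$ even}}s_\lambda(\vx)=\frac1{P\prod_i(1-x_i^2)}.
\]
\end{lemma}

\begin{proof}
Put $L_n=\sum_{c(\mu)=0}s_\mu(x_1,\dots,x_n)$.
There is exactly one way to make all columns of a partition $\lambda$ even by removing a horizontal
strip, and exactly one way by adding one: round each column length down, respectively up, to an even
number. Both strips have $c(\lambda)$ cells.
The first fact and Pieri's rule give $h_pL_n=\sum_{c(\lambda)=p}s_\lambda(\vx)$.
The second fact and \eqref{eq:branch} then give
\[
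L_{n+1}=\sum_\lambda x_{n+1}^{c(\lambda)}s_\lambda(\vx)
=L_n\sum_{p\ge0}x_{n+1}^ph_p(\vx)=\frac{L_n}{\prod_{i=1}^n(1-x_ix_{n+1})}.
\]
As $L_0=1$, we get $L_n=1/P$. This proves the first identity, and summing over $p$ gives the second.
Rounding rows down instead of columns, the dual Pieri rule shows that the third sum times
$\prod_i(1+x_i)$ is the second sum.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:k0}}

For $\ep=\pm1$ and a positive integer $N$, put
\[
W^\ep_N=\det\big(w_i(x_j)\big)_{1\le i,j\le n},\qquad
w_i(x)=x^{n-i}\big(1+\ep x^{N+2i-2}\big).
\]
Since $w_i(x)=\ep x^{N/2+n-1}\big(x^{N/2+i-1}+\ep x^{-(N/2+i-1)}\big)$, reversing the rows gives
$W^\ep_N=(-1)^{\binom n2}\ep^nX^{N/2+n-1}A^\ep_{\rho_n+N/2}$.
Also $\Delta_nP=(-1)^{\binom n2}X^{n-1}D_n$. Hence
\[
\frac{W^\ep_N}{\Delta_nP}=\ep^nX^{N/2}\,\frac{A^\ep_{\rho_n+N/2}}{D_n}.
\]
Let $R$ be the right-hand side of one of \eqref{eq:b1}--\eqref{eq:b4}.
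Comparing the last formula with \eqref{eq:weyl}, we find
\[
\Delta_nR=\frac{W}{Q},\qquad W=W^\ep_{m+d},\qquad Q=P\prod_{j=1}^ng(x_j),
\]
where $\ep$, $g$ and $d=\deg g$ are as follows.
\[
\begin{array}{c|cccc}
&\eqref{eq:b1}&\eqref{eq:b2}&\eqref{eq:b3}&\eqref{eq:b4}\\\hline
\ep&-1&-1&1&-1\\
g(x)&1-x&1-x^2&1&1\\
d&1&2&0&0
\end{array}
\]
We determine $W/Q$ by bounding its degree and then computing its terms within that bound.

\medskip\noindent
\emph{Step 1: $W/Q$ is a polynomial of degree less than $m+n$ in each variable.}
Put $N=m+d$. Every $w_i$ is divisible by $g$; in case \eqref{eq:b2} this uses that $m$ is even.
Moreover $w_i(x)=\ep x^{N+2n-2}w_i(x^{-1})$.
So if $x_jx_l=1$ with $j\ne l$, then columns $j$ and $l$ of $W$ are proportional and $W$ vanishes.
The irreducible factors of $Q$ are distinct, so $Q$ divides $W$.
In each variable, $W$ has degree at most $m+d+2n-2$ and $Q$ has degree $n-1+d$.
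The quotient therefore has degree at most $m+n-1$.

\medskip\noindent
\emph{Step 2: the terms of $W/Q$ of degree less than $m+n$ in each variable.}
Write $f\equiv f'$ if these terms agree for the power series $f$ and $f'$.
This is congruence modulo the ideal $(x_1^{m+n},\dots,x_n^{m+n})$.
We have
\[
w_i(x_j)=x_j^{n-i}+\ep x_j^{(m+n)+(d+i-2)},
\]
and the second term lies in the ideal unless $d=0$ and $i=1$. Thus
\[
W\equiv
\begin{cases}
\Delta_n&\text{if $d>0$,}\\
\Delta_n+\ep A_{(m,0,\dots,0)+\rho_n}=\Delta_n\big(1+\ep h_m(\vx)\big)&\text{if $d=0$.}
\end{cases}
\]
Since $Q$ has constant term $1$, we may divide by it. Lemma~\ref{lem:Littlewood} then gives
\begin{equation}
\label{eq:cong}
\frac WQ\equiv\Delta_n\sum_{l(\lambda)\le n}b_\lambda s_\lambda(\vx)
=\sum_{l(\lambda)\le n}b_\lambda A_{\lambda+\rho_n},
\end{equation}
with the following coefficients.
\begin{itemize}
\item In case \eqref{eq:b1}, $b_\lambda=1$.
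\item In case \eqref{eq:b2}, $b_\lambda=1$ if all parts of $\lambda$ are even,
and $b_\lambda=0$ otherwise.
\item In cases \eqref{eq:b3} and \eqref{eq:b4}, $b_\lambda=1$ if $c(\lambda)=0$,
$b_\lambda=\ep$ if $c(\lambda)=m$, and $b_\lambda=0$ otherwise.
\end{itemize}
The largest exponent in every monomial of $A_{\lambda+\rho_n}$ is $\lambda_1+n-1$.
So the terms with $\lambda_1>m$ can be dropped from \eqref{eq:cong},
and the remaining sum has degree less than $m+n$ in each variable.
By Step~1 the same is true of $W/Q$, so the congruence is now an equality.
Dividing by $\Delta_n$, we obtain
\[
R=\sum_{\lambda\in\Par((m^n))}b_\lambda s_\lambda(\vx).
\]
Finally, a partition $\lambda\in\Par((m^n))$ lies in $\Even'((m^n))$ exactly when $c(\lambda)=0$,
and in $\Odd'((m^n))$ exactly when $c(\lambda)=m$.
In all four cases the last sum is therefore the required left-hand side.
Proposition~\ref{prop:k0} follows, and with it Theorem~\ref{thm:main}.
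\qed

\begin{thebibliography}{99}

\bibitem{Bressoud}
D.~M.~Bressoud,
Elementary proof of MacMahon's conjecture,
J. Algebraic Combin. {\bfseries 7} (1998), 253--257.

\bibitem{Demazure}
M.~Demazure,
Une nouvelle formule des caract\`eres,
Bull. Sci. Math. (2) {\bfseries 98} (1974), 163--172.

\bibitem{HL}
S.~Hopkins and T.~Lai,
Plane partitions of shifted double staircase shape,
J. Combin. Theory Ser. A {\bfseries 183} (2021), 105486.

\bibitem{Humphreys}
J.~E.~Humphreys,
``Introduction to Lie Algebras and Representation Theory'',
Grad. Texts in Math. {\bfseries 9}, Springer, 1972.

\bibitem{IW}
M.~Ishikawa and M.~Wakayama,
Minor summation formula of Pfaffians,
Linear and Multilinear Algebra {\bfseries 39} (1995), 285--305.

\bibitem{King}
R.~C.~King,
Weight multiplicities for the classical groups,
in ``Group Theoretical Methods in Physics'',
Lecture Notes in Phys. {\bfseries 50}, Springer, 1976, pp.~490--499.

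\bibitem{Krattenthaler}
C.~Krattenthaler,
Identities for classical group characters of nearly rectangular shape,
J. Algebra {\bfseries 209} (1998), 1--64.

\bibitem{Macdonald}
I.~G.~Macdonald,
``Symmetric Functions and Hall Polynomials'', 2nd edition,
Oxford Univ. Press, 1995.

\bibitem{Okada1998}
S.~Okada,
Applications of minor summation formulas to rectangular-shaped representations of classical groups,
J. Algebra {\bfseries 205} (1998), 337--367.

\bibitem{Okada2021}
S.~Okada,
Intermediate symplectic characters and shifted plane partitions of shifted double staircase shape,
Comb. Theory {\bfseries 1} (2021), \#10; arXiv:2009.14037.

\bibitem{Proctor1983}
R.~A.~Proctor,
Shifted plane partitions of trapezoidal shape,
Proc. Amer. Math. Soc. {\bfseries 89} (1983), 553--559.

\bibitem{Proctor1988}
R.~A.~Proctor,
Odd symplectic groups,
Invent. Math. {\bfseries 92} (1988), 307--332.

\bibitem{Proctor1994}
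R.~A.~Proctor,
Young tableaux, Gelfand patterns, and branching rules for classical groups,
J. Algebra {\bfseries 164} (1994), 299--360.

\bibitem{RW}
E.~M.~Rains and S.~O.~Warnaar,
Bounded Littlewood identities,
Mem. Amer. Math. Soc. {\bfseries 270} (2021), no.~1317; arXiv:1506.02755.

\end{thebibliography}

\end{document}
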